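# Sharp Performance Guarantees for Distributed, Non-Predictive Ramp Metering in the Monotonic Cell Transmission Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much travel time is lost when a freeway, described by the monotonic Cell Transmission Model, is metered without demand prediction. Schmitt, Ramesh and Lygeros proved that nothing is lost if no cell ever becomes restrictive. We remove this hypothesis. A restrictive episode, however long, adds at most the scaled storage of one ramp to the number of cars in the system, and this bound is sharp. If the ramps have ample storage and discharge capacity, the local best-effort controller stays within a constant number of cars of the clairvoyant optimum for every demand profile. If, in addition, free-flowing traffic advances one cell per step, its worst-case delay ratio is exactly $(1+\kappa)/2$, where $1/\kappa$ is the smallest fraction of traffic that does not exit between consecutive bottlenecks. A modified local controller achieves the ratio $\sqrt\kappa$, and it is exactly optimal under a condition on the freeway layout alone. No non-predictive policy can guarantee less than $1+(\sqrt\kappa-1)/3$, and without ample ramps none can guarantee a finite ratio.

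## 1 Introduction

Ramp metering holds cars back at the onramps of a freeway in order to keep the mainline moving. The usual objective is the Total Time Spent (TTS), and a standard model is the Cell Transmission Model (CTM) [2]. If all future demands are known and the fundamental diagram is concave, optimal metering rates can be found by convex optimization [3, 4]. A robust version of this problem is treated in [5].

Many controllers used in practice are local and make no forecast, and less is known about their optimality. Policies that avoid all queues inside the network are analyzed in [8, 9, 10]. Jafari and Savla [6] prove that a one-hop controller is optimal on networks without merges, which excludes freeways with onramps. Pooladsanj, Savla and Ioannou [7] maximize the set of stabilizable demands in a microscopic model, without comparing travel times.

The closest work is that of Schmitt, Ramesh and Lygeros [1]. They call a cell restrictive if it limits an adjacent flow while its ramp is not used to the full. Their main theorem states that TTS is minimal if no cell is ever restrictive. When this condition fails, they bound the loss by a simulation for each fixed demand profile. They note that no bound for all demand profiles is available, and they pose the a-priori quantification of the loss as an open problem. We know of no later solution.

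This work solves that problem for the monotonic CTM.

- Theorem 1 bounds the loss of any policy on any such freeway by one charge per restrictive episode. The theorem of [1] is the case in which all charges vanish.
- Theorem 2 bounds the loss of the best-effort controller of [1] for all demands, however often cells are restrictive, provided the ramps are ample.
- Theorem 3 gives a local controller with a better ratio, and a condition on the layout under which it is optimal for all demands.
- Theorem 4 shows that Theorems 1 and 2 are sharp, that Theorem 3 is within a factor of three of the best possible excess delay, and that ample ramps are needed.

Several ideas are borrowed. The use of cumulative flows and their monotonicity comes from [1], and tracing them backward along paths is in the spirit of variational theory [11]. The proof of Theorem 2 uses the minimum of two solutions, as in the entropy inequalities for monotone schemes [12]. The new controller adds a memory to the classical demand-capacity strategy [14]. The finite-storage example adapts a standard adversary from multi-queue buffer management, see [13].

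Section 2 states the model and Section 3 the controllers. Section 4 proves the guarantees, Section 5 proves the lower bounds, and Section 6 concludes.

We write $y^+=\max\{y,0\}$ and $[y]_l^u=\min\{u,\max\{y,l\}\}$. An omitted time argument is $t$.

## 2 Problem formulation

We use the model of [1] in scaled units. The freeway has cells $1,\dots,n$, and *link* $k$ carries the outflow of cell $k$. A fraction $\beta_k\in[0,1)$ of this outflow takes an offramp. Let $P_k=\prod_{j\le k}(1-\beta_j)$ and $P_0=1$.

Time is measured in sampling intervals. We divide the number of cars in cell $k$, its ramp queue, its metering rate and its ramp demand by $P_{k-1}$, and call the results $x_k,q_k,r_k,w_k$. The mainline flow on link $k$, divided by $P_k$, is $\phi_k$. The dynamics become

$$
\begin{aligned}
x_k(t+1)&=x_k+\phi_{k-1}+r_k-\phi_k, & q_k(t+1)&=q_k+w_k-r_k,\\
\phi_k&=\min\{d_k(x_k),s_{k+1}(x_{k+1})\}, & \phi_0&=w_0,
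\end{aligned}\tag{1}
$$

with $s_{n+1}\equiv\infty$. The constraints are $0\le r_k\le\bar r_k$ and $0\le q_k\le\bar q_k$. Demands are nonnegative, and $w_k\le\bar r_k$ for $k\ge1$. A cell without an onramp has $w_k\equiv q_k\equiv0$.

In these units, the monotonicity and sampling conditions of [1] read as follows.

**Assumption 1.** There are numbers $0<x_k^c<\bar x_k$, and the functions $d_k,s_k$ are nonnegative and 1-Lipschitz. The demand $d_k$ is nondecreasing, satisfies $d_k(0)=0$ and is constant on $[x_k^c,\infty)$. The supply $s_k$ is nonincreasing, constant on $[0,x_k^c]$ and zero on $[\bar x_k,\infty)$. The capacities $F_k=\min\{d_k(x_k^c),s_{k+1}(x_{k+1}^c)\}$ are positive.

We have extended both functions beyond the jam content $\bar x_k$, because external inflows in (1) are not limited by supply. Assumption 1 holds throughout. Concavity is never needed.

**Definition 1.** Link $k\ge1$ is

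- *saturated* if $\phi_k=F_k$,
- *starved* if $\phi_k=d_k(x_k)<F_k$,
- *blocked* if $\phi_k=s_{k+1}(x_{k+1})<F_k$.

As in [1], cell $k$ is *restrictive* if link $k$ is starved and $q_k>0$, or if link $k-1$ is blocked and $q_k<\bar q_k$.

Every link is in at least one of these states. A starved link has $x_k<x_k^c$, and a blocked link has $x_{k+1}>x_{k+1}^c$.

Let $M=\sum_kP_{k-1}(x_k+q_k)$ be the physical number of cars in the system. Let $\xi_k=x_k-\phi_k\ge0$ count the cars that do not leave cell $k$. The Total Time Spent and the Total Waiting Time are

$$
\mathrm{TTS}=\sum_{t=0}^T M(t),\qquad \mathrm{TWT}=\sum_{t=0}^T\sum_kP_{k-1}(\xi_k+q_k).
$$

A star denotes the optimal value when all demands are known in advance. A policy is *non-predictive* if $r(t)$ depends only on data up to time $t$. It may be centralized and randomized.

The *competitive ratio* of a policy is the supremum of $\mathbb E[\mathrm{TWT}]/\mathrm{TWT}^*$, for an initially empty freeway and $T=\infty$, over all demand profiles that vanish after some time. In this setting, $\mathrm{TTS}-\mathrm{TWT}$ is the same for all policies that serve the whole demand. Hence upper bounds on the ratio also hold for TTS, and lower bounds for TTS also hold for the ratio.

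**Definition 2.** Let $G_k=\min_{j\ge k}F_j$. Link $k$ is a *bottleneck* if $F_k=G_k$, and link $0$ also counts as one. Consecutive bottlenecks $a<b$ enclose a *section*, consisting of the cells $a+1,\dots,b$. For a cell $j$ in this section we have $G_j=F_b$, and we set

$$
\kappa_j=P_a/P_{j-1},\qquad \kappa=\max_j\kappa_j .
$$

The *dispersion* of cell $k$ is $e_k=\sup\{x-d_k(x):x\ge0,\ d_k(x)<F_k\}$. The freeway is *dispersion-free* if all $e_k$ vanish.

Daganzo's original CTM [2], in which a cell is as long as one step of free-flow travel, is dispersion-free. On such a freeway a starved link has $\xi_k=0$, and TWT is the usual total delay.

Theorems 2 and 3 use the following assumption, which does not restrict the demands beyond $w_k\le\bar r_k$.

**Assumption 2 (ample ramps).** The freeway starts empty, and every onramp has $\bar q_k=\infty$ and $\bar r_k\ge F_k$.

## 3 Two distributed controllers

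The best-effort controller of [1] steers each cell toward its critical content:

$$
r_k=\big[x_k^c-x_k+\phi_k-\phi_{k-1}\big]^{\min\{\bar r_k,\;q_k+w_k\}}_{\max\{0,\;q_k+w_k-\bar q_k\}} .\tag{2}
$$

Call the metering *cautious* at time $t$ if $r_k(t)>0$ implies $x_k(t+1)\le x_k^c$ for every $k$. Under Assumption 2, the rule (2) is cautious, and every cell that uses it satisfies

$$
x_k(t)<x_k^c\ \Longrightarrow\ q_k(t)=0 .\tag{3}
$$

To prove (3) by induction, suppose that $x_k(t+1)<x_k^c$. Then the rate equals its upper bound. If $q_k=0$, this bound is $w_k$. If $q_k>0$, then $x_k\ge x_k^c$, so the unsaturated rate is at most $F_k\le\bar r_k$, and the active bound is $q_k+w_k$. In both cases the ramp is emptied.

**Lemma 1.** Let the freeway start empty, and let the metering be cautious at all times before $t$. Put $\sigma_k=\min\{d_k(x_k^c),s_{k+1}(x_{k+1})\}$. Then the following hold at time $t$.

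(a) A link that is not starved has $\phi_k=\sigma_k\ge G_k$. No bottleneck is blocked.

(b) If link $k$ is blocked, then $x_{k+1}(t+1)>x_{k+1}^c$, and link $k$ is not saturated at time $t+1$.

(c) $x_k\le\bar x_k$ for $k\ge2$.

The proof is in the Appendix.

Cars admitted by (2) may join a queue further downstream, where they occupy space that mainline traffic needs later. The *two-zone controller* limits this effect. In each section it fixes a *cut* $m$ with $a<m\le b$. The cells $a<j\le m$ use (2). Each cell $m<j\le b$ simulates a point queue $V_j$ with capacity $G=F_b$, starting from $V_j(0)=0$:

$$
\omega_j=(V_j-G)^+,\qquad r_j=\big[G-\omega_j-\phi_{j-1}\big]_0^{q_j+w_j},\qquad V_j(t+1)=\omega_j+\phi_{j-1}+r_j .\tag{4}
$$

This rule uses only local measurements and the constant $G$. It is feasible under Assumption 2, since $r_j\le G\le F_j$. Directly from (4),

$$
r_j(t)>0\Rightarrow V_j(t+1)\le G,\qquad V_j(t)<G\Rightarrow q_j(t)=0,\qquad \omega_j(t+1)=(\omega_j+\phi_{j-1}-G)^+ .\tag{5}
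$$

**Lemma 2.** On a dispersion-free freeway satisfying Assumption 2, the two-zone controller is cautious. With $\omega_{b+1}\equiv0$, every cell $m<j\le b$ satisfies

$$
V_j(t)=x_j(t)+\omega_{j+1}(t),\qquad \omega_j(t)=\xi_j(t)+\omega_{j+1}(t+1).\tag{6}
$$

*Proof.* Suppose that the first identity holds at time $t$ and that the metering has been cautious so far. This is true for $t=0$. By Lemma 1(a), either $\xi_j=0$ or $\phi_j\ge G$. In both cases,

$$
\omega_j=(x_j+\omega_{j+1}-G)^+=\xi_j+(\phi_j+\omega_{j+1}-G)^+=\xi_j+\omega_{j+1}(t+1).
$$

The last step uses (5), or $\phi_b\le G$ if $j=b$. Substituting into (4) gives the first identity at time $t+1$. Finally, $r_j>0$ implies $x_j(t+1)\le V_j(t+1)\le G\le d_j(x_j^c)\le x_j^c$. ∎

## 4 Performance guarantees

We compare a policy with an arbitrary feasible *competitor*, marked by primes, that has the same initial state and demands. Where needed, both trajectories are continued beyond $T$ with zero demand. The *deficit* of the policy on link $k$ is

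$$
\Delta_k(t)=\sum_{s<t}\big(\phi_k'(s)-\phi_k(s)\big)=\sum_{j\le k}\big(x_j+q_j-x_j'-q_j'\big)(t),\qquad \Delta_0\equiv0 .
$$

Let $\gamma_k=P_{k-1}-P_k$ for $k<n$, and $\gamma_n=P_{n-1}$. These weights are nonnegative and sum to one. Summation by parts gives

$$
M-M'=\sum_k\gamma_k\Delta_k .\tag{7}
$$

The definition also gives $\Delta_k(t+1)=\Delta_{k-1}+\xi_k+q_k-\xi_k'-q_k'$. Iterating this, we obtain for $k\le i$

$$
\Delta_i(t+i-k)=\Delta_k(t)+\sum_{k<j\le i}\big(\xi_j+q_j-\xi_j'-q_j'\big)(t+j-k-1).\tag{8}
$$

### 4.1 Arbitrary ramps

**Lemma 3.** The deficit satisfies

$$
\Delta_k(t+1)\le
\begin{cases}
\Delta_k&\text{if link $k$ is saturated},\\
\max\{\Delta_k,\ \Delta_{k-1}+q_k\}&\text{if it is starved},\\
\max\{\Delta_k,\ \Delta_{k+1}+\bar q_{k+1}-q_{k+1}\}&\text{if it is blocked}.
\end{cases}
$$

*Proof.* The first case follows from $\phi_k'\le F_k$. If the link is starved, then

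$$
\phi_k'-\phi_k\le(x_k'-x_k)^+=(\Delta_{k-1}-\Delta_k+q_k-q_k')^+ .
$$

If it is blocked, then

$$
\phi_k'-\phi_k\le(x_{k+1}-x_{k+1}')^+=(\Delta_{k+1}-\Delta_k+q_{k+1}'-q_{k+1})^+ .
$$

Now use $q_k'\ge0$ and $q_{k+1}'\le\bar q_{k+1}$. ∎

**Definition 3.** Fix $t$ and a cell $j$. List the times $1\le s<t$ at which link $j$ is starved or link $j-1$ is blocked. These two types exclude each other. Cut the list wherever the type changes, and call the pieces *episodes*. The *charge* of an episode is the maximum over its times of $q_j$ for the first type, and of $\bar q_j-q_j$ for the second. Let $\Lambda(t)$ be the sum of all charges of all cells.

Let $\varepsilon(t)$ be the largest of the following numbers, or zero if there are none: $\min\{q_k,F_k-\phi_k\}$ for each starved link $k$, and $\min\{\bar q_{k+1}-q_{k+1},F_k-\phi_k\}$ for each blocked link $k$.

An episode has positive charge exactly if the cell is restrictive at one of its times.

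**Theorem 1.** For every feasible policy, initial state, demand profile and competitor,

$$
M(t)-M'(t)\le\min\Big\{\Lambda(t),\ \sum_{s=1}^{t-1}\varepsilon(s)\Big\}.
$$

*Proof.* By (7), it suffices to bound each $\Delta_k(t)$. The flows at time $0$ do not depend on the policy, so $\Delta(0)=\Delta(1)=0$.

Start at link $k$ at time $t$ and apply Lemma 3 repeatedly, always following a term that attains the maximum. This produces a path backward in time that ends at time $1$ or at link $0$, where the deficit is zero. A step from link $j$ to link $j-1$ occurs only when link $j$ is starved, and costs $q_j$. A step from link $j-1$ to link $j$ occurs only when link $j-1$ is blocked, and costs $\bar q_j-q_j$. All other steps are free.

The steps across a fixed cell $j$ alternate in direction, so they belong to distinct episodes of that cell. Hence $\Delta_k(t)\le\Lambda(t)$.

For the second bound, combine Lemma 3 with $\Delta_k(t+1)\le\Delta_k+F_k-\phi_k$. This gives $\Delta_k(t+1)\le\max_{0\le i\le n}\Delta_i(t)+\varepsilon(t)$. ∎

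**Corollary 1.** (a) If at most $\nu_j$ episodes of cell $j$ contain a restrictive time, then $\mathrm{TTS}-\mathrm{TTS}^*\le T\sum_j\nu_j\bar q_j$.

(b) Suppose that for $t\ge1$ each cell has $x_j\ge x_j^c-\eta$ unless its ramp is empty, and $x_j\le x_j^c+\eta$ unless its ramp is full. Then $\mathrm{TTS}-\mathrm{TTS}^*\le\eta\,T(T-1)/2$.

*Proof.* Each charge of cell $j$ is at most $\bar q_j$, which gives (a). In (b), the Lipschitz property gives $\varepsilon\le\eta$. ∎

Part (a) with all $\nu_j=0$ is the main theorem of [1]. Part (b) covers tracking errors, such as those caused by an inexact fundamental diagram.

Theorem 1 ignores the rate bounds of the competitor. For one fixed demand profile, it therefore cannot improve on the simulated bound of [1], and its value lies in being explicit. The next two results use the constraint $r'\ge0$ in an essential way.

### 4.2 Best-effort control with ample ramps

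Consider the function

$$
\Psi_j(\alpha,x,y)=x+\min\{\alpha,s_j(x)\}-\min\{d_j(x),s_{j+1}(y)\}.
$$

It is nondecreasing in each argument. For the argument $x$, this holds because $s_j$ is constant below $x_j^c$, $d_j$ is constant above $x_j^c$, and both are 1-Lipschitz.

We take the minimum of the two trajectories and define

$$
u_j=\min\{x_j,x_j'\},\qquad \psi_j=\min\{d_j(u_j),s_{j+1}(u_{j+1})\},\qquad \zeta_j=u_j-\psi_j .
$$

Since $\zeta_j=\Psi_j(0,u_j,u_{j+1})$, we have $0\le\zeta_j\le\min\{\xi_j,\xi_j'\}$. For $k$ in a section that ends at $b$, put

$$
D_k(t)=\sum_{k<j\le b}\zeta_j(t+j-k-1),\qquad D_0\equiv0 .
$$

**Lemma 4.** Under Assumption 2, the best-effort controller satisfies $\Delta_k(t)\le D_k(t)+\sum_{j\le k}e_j$ for all $k$ and $t$.

*Proof.* Let $H_k=\Delta_k-D_k$, so that $H_0\equiv0$ and $H_k(0)\le0$. It suffices to show that $H_k(t+1)\le\max\{H_k(t),H_{k-1}(t)+e_k\}$.

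(i) *Link $k$ is starved.* Then $\xi_k\le e_k$, and $q_k=0$ by (3). Hence (8) gives

$$
\Delta_k(t+1)\le\Delta_{k-1}(t)+e_k-\zeta_k(t).
$$

Moreover, $D_{k-1}(t)\le\zeta_k(t)+D_k(t+1)$. Indeed, the left side is zero if link $k-1$ is a bottleneck, and equality holds otherwise. Thus $H_k(t+1)\le H_{k-1}(t)+e_k$.

(ii) *Link $k$ is not starved.* By Lemma 1(a), $\phi_k=\sigma_k\ge F_b$, so $\Delta_k$ grows by at most $\phi_k'-F_b$. We show that $D_k$ grows by at least this amount. This is clear for $k=b$, so let $k<b$.

Both trajectories have nonnegative metering rates. Monotonicity of $\Psi_j$ therefore gives, for $j\ge2$ and at every time $s$,

$$
u_j(s+1)\ge\Psi_j\big(d_{j-1}(u_{j-1}),u_j,u_{j+1}\big)(s)=\zeta_j(s)+\psi_{j-1}(s).\tag{9}
$$

For cell $k+1$ at time $t$ we need more. Since $\phi_k=\sigma_k$,

$$
x_{k+1}(t+1)\ge\Psi_{k+1}\big(d_k(x_k^c),x_{k+1},x_{k+2}\big).
$$

Also $x_{k+1}'(t+1)\ge\Psi_{k+1}(d_k(x_k'),x_{k+1}',x_{k+2}')$. As $d_k(x_k')\le d_k(x_k^c)$, it follows that

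$$
u_{k+1}(t+1)\ge\Psi_{k+1}\big(d_k(x_k'),u_{k+1},u_{k+2}\big)\ge\zeta_{k+1}(t)+\phi_k'(t).\tag{10}
$$

Add (10) and the inequalities (9) for $k+1<j\le b$, taken at $s=t+j-k-1$. After substituting $u_j=\zeta_j+\psi_j$, the flows telescope, and

$$
D_k(t+1)-D_k(t)\ge\phi_k'(t)-\psi_b(t+b-k)\ge\phi_k'(t)-F_b .
$$

Hence $H_k(t+1)\le H_k(t)$. ∎

We need one more identity. Let $\mathcal C$ be a set of links containing $0$ and $n$. Write $k^\uparrow$ for its first element that is at least $k$, and $j^\downarrow$ for its last element below $j$. Exchanging the sums shows that, for any numbers $y_j$,

$$
\sum_k\gamma_k\sum_{k<j\le k^\uparrow}y_j=\sum_j\big(P_{j^\downarrow}-P_{j-1}\big)y_j .\tag{11}
$$

**Theorem 2.** Under Assumption 2, the best-effort controller satisfies

$$
M(t)\le M'(t)+C,\qquad C=\sum_jP_{j-1}\big(e_j+(\kappa_j-1)\bar x_j\big),
$$

for every demand profile, competitor and time. In particular, $\mathrm{TTS}\le\mathrm{TTS}^*+CT$. If the freeway is dispersion-free, the competitive ratio is at most $(1+\kappa)/2$.

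*Proof.* Lemma 1(c) gives $\zeta_j\le\bar x_j$ for $j\ge2$. Insert Lemma 4 into (7), and apply (11) with $\mathcal C$ the set of bottlenecks. Together with $\sum_{k\ge j}\gamma_k=P_{j-1}$, this proves the first claim.

Now let all $e_j$ vanish. Lemma 4 gives $\Delta_b\le0$ at every bottleneck. Write $t_j=t+j-k-1$. By Lemma 4 and (8),

$$
\Delta_k(t)\le\sum_{k<j\le b}(\xi_j+q_j)(t_j)\le\sum_{k<j\le b}(\xi_j'+q_j')(t_j)-\Delta_k(t).
$$

Put $y_j=\sum_{t\ge0}(\xi_j'+q_j')(t)$. Then $\sum_t\Delta_k(t)\le\frac12\sum_{k<j\le b}y_j$. For a competitor with finite cost, (7) and (11) yield

$$
\mathrm{TTS}-\mathrm{TTS}'\le\frac12\sum_jP_{j-1}(\kappa_j-1)y_j\le\frac{\kappa-1}{2}\,\mathrm{TWT}'.
$$

Both trajectories then serve the whole demand, so the left side equals $\mathrm{TWT}-\mathrm{TWT}'$. ∎

### 4.3 Two-zone control

**Lemma 5.** On a dispersion-free freeway satisfying Assumption 2, the two-zone controller has $\Delta_m\le0$ and $\Delta_b\le0$ in every section and at all times. Moreover, $\Delta_k\le0$ if $m<k\le b$ and the cells $m+1,\dots,k$ have no onramp.

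*Proof.* We treat the sections from upstream to downstream, so we may assume $\Delta_a\le0$ at all times. Lemma 1 applies by Lemma 2. Each step below is an induction on $t$, starting from $\Delta(0)=0$.

*Step 1: if $a<k\le m$ and link $k$ is not blocked at time $t$, then $\Delta_k(t+1)\le0$.*

If the link is saturated, then $\Delta_k(t+1)\le\Delta_k(t)$. By Lemma 1(b), it was not blocked at time $t-1$, so $\Delta_k(t)\le0$.

If it is starved, then $\xi_k=q_k=0$, and (8) gives $\Delta_k(t+1)\le\Delta_{k-1}(t)$. Since $x_k(t)<x_k^c$, Lemma 1(b) shows that link $k-1$ was not blocked at time $t-1$. Hence $\Delta_{k-1}(t)\le0$.

*Step 2: the cut.* We track the cars admitted downstream of the cut. Put $I_m\equiv0$, $I_j(0)=0$ and $I_j(t+1)=I_{j-1}(t)+r_j(t)$ for $m<j\le b$.

By (6), $V_{j-1}(t)\le G$ implies $V_j(t+1)\le G$ for $m+1<j\le b$. Together with (5), this shows that $I_j>0$ implies $V_j\le G$. Using (6) again,

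$$
I_j>0\ \Longrightarrow\ \xi_j=0\ \text{ and }\ x_j\le G\le x_j^c .\tag{12}
$$

For $m\le k\le b$ define

$$
\tilde\Delta_k=\Delta_m+\sum_{m<j\le k}(x_j-I_j-x_j').
$$

From (1) and $r'\ge0$ we get $\tilde\Delta_k(t+1)\le\tilde\Delta_k+\phi_k'-\phi_k+I_k$. We claim that $\tilde\Delta_k\le0$, and distinguish three cases.

- If $k=m$ and link $m$ is not blocked, Step 1 applies.
- If $k>m$ and $\xi_k=0$, the right side above equals $\tilde\Delta_{k-1}-\xi_k'\le0$.
- Otherwise $I_k=0$ by (12), and link $k$ is saturated or blocked. If it is saturated, $\tilde\Delta_k$ does not grow. If it is blocked, then $k<b$, and $I_{k+1}=0$ by (12). Hence $\phi_k'-\phi_k\le(x_{k+1}-x_{k+1}')^+=(\tilde\Delta_{k+1}-\tilde\Delta_k)^+$, so $\tilde\Delta_k(t+1)\le\max\{\tilde\Delta_k,\tilde\Delta_{k+1}\}\le0$.

This proves $\Delta_m\le0$. It also proves the last statement of the lemma, because $\tilde\Delta_k=\Delta_k$ in that case.

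*Step 3: the bottleneck.* Let $m<b$. We claim that $V_j(t)<G$ implies $\Delta_j(t+1)\le0$ for $m<j\le b$.

By (5) and (6), $\xi_j=q_j=0$, so $\Delta_j(t+1)\le\Delta_{j-1}(t)$. We are done if $t=0$ or $j-1=m$. Otherwise, (4) gives $\omega_j(t-1)+\phi_{j-1}(t-1)<G$. Link $j-1$ was therefore starved at time $t-1$, so $\phi_{j-1}(t-1)=x_{j-1}(t-1)$. By (6), $V_{j-1}(t-1)<G$, and the claim follows by induction.

Link $b$ is never blocked. When it is saturated, $\Delta_b$ does not grow. When it is starved, $V_b=x_b<G$ and the claim applies. Hence $\Delta_b\le0$. ∎

**Theorem 3.** Consider a dispersion-free freeway satisfying Assumption 2.

(a) Suppose that no section has cells $a<k<j\le k'<b$ with offramps in $k$ and $k'$ and an onramp in $j$. Then the cuts can be chosen so that the two-zone controller minimizes TTS for every demand profile and every horizon.

(b) For any layout, the cuts can be chosen so that the competitive ratio is at most $\sqrt\kappa$.

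*Proof.* (a) In each section, let $m$ be the first cell with an offramp, or $m=b$ if there is none. By Lemma 5, $\Delta_k\le0$ whenever $\gamma_k>0$. Thus (7) gives $M(t)\le M'(t)$ for all $t$.

(b) Let $m$ be the last cell of the section with $\kappa_m\le\sqrt\kappa$. Let $\mathcal C$ consist of the bottlenecks and the cuts. For $a<j\le m$ we have $P_{j^\downarrow}/P_{j-1}=\kappa_j\le\sqrt\kappa$. For $m<j\le b$ we have $P_{j^\downarrow}/P_{j-1}=\kappa_j/\kappa_{m+1}\le\sqrt\kappa$.

Lemma 5 and (8) give $\sum_t\Delta_k(t)\le\sum_{k<j\le k^\uparrow}y_j$, with $y_j$ as in the proof of Theorem 2. By (7) and (11), $\mathrm{TWT}-\mathrm{TWT}'\le(\sqrt\kappa-1)\,\mathrm{TWT}'$. ∎

## 5 Application to two worst-case freeways

We now test the guarantees on two families of freeways. All of them have three cells, are dispersion-free and start empty.

**Theorem 4.**

(a) Neither bound in Theorem 1 can be multiplied by a constant below one, even for the best-effort controller and the total gap $\mathrm{TTS}-\mathrm{TTS}^*$.

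(b) If Assumption 2 is weakened by allowing finite $\bar q_k$, or by allowing $\bar r_k<F_k$, there is a freeway with $\kappa=1$ on which every non-predictive policy has infinite competitive ratio.

(c) For every $\kappa>1$, the bounds $C$ and $(1+\kappa)/2$ of Theorem 2 are attained up to a factor arbitrarily close to one.

(d) For every $\kappa>1$ and $\eta>0$, there is a freeway satisfying Assumption 2 on which every non-predictive policy has competitive ratio at least

$$
1+\frac{\sqrt\kappa\,(\sqrt\kappa-1)}{2\sqrt\kappa+1}-\eta\ \ge\ 1+\frac{\sqrt\kappa-1}{3}-\eta .
$$

### 5.1 Limited ramps: proof of (a) and (b)

There are no offramps, and cells 2 and 3 have onramps. Let

$$
d_1(x)=\min\{x,1\},\qquad d_2(x)=d_3(x)=\min\{x,2\},\qquad s_2(x)=s_3(x)=\min\{2,(4-x)^+\}.
$$

The mainline demand is $w_0=1$. While it lasts, $x_1$ never decreases, and for $t\ge1$ it grows by $1-\phi_1$ per step. We use two further facts.

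First, $x+s_j(x)-d_j(x)=2$ on $[0,4]$ for $j=2,3$. Hence $x_3\le2+\bar r_3$ whenever $\bar r_3\le2$.

Second, suppose that a competitor always keeps $r_2'+r_3'\le1$. Then the bounds $x_1'\le1$, $x_2'\le2$ and $x_2'+x_3'\le4$ are preserved, because they imply $\phi_1'=x_1'$ and $\phi_2'=x_2'$. Thus $M'\le5+q_2'+q_3'$.

**Finite storage.** Let $\bar r_2=\bar r_3=2$ and $\bar q_2=\bar q_3=L$, where $L>16$ is an integer. From time $3$ on, the ramp demands repeat in rounds of $4L$ steps. Each round selects a ramp $J\in\{2,3\}$, and $K$ denotes the other one. The phases are:

1. $w_2=w_3=1$ for $L$ steps;
2. $w_J=2$ and $w_K=0$ for $L$ steps;
3. no ramp demand for $2L$ steps.

A competitor that knows $J$ serves only ramp $J$ in the first two phases, at rate one. It empties both ramps at total rate one in the third phase. This is feasible, and $M'\le5+2L$.

*Proof of (a).* Take $J=3$ in every round and apply the best-effort controller. Then $q_2\equiv0$. With time counted from the start of a round, (2) gives the following states.

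| Time | $(x_2,x_3,q_3)$ |
|---|---|
| $0$ | $(1,1,0)$ |
| $1\le t\le L$ | $(2,2,t-1)$ |
| $L+1$ | $(1,3,L)$ |
| $L+1+i$, for $i=1,2,3$ | $(i,4,L)$ |
| $L+5\le t\le2L$ | $(4,4,L)$ |
| $2L+1$ | $(4,2,L)$ |
| $2L+2$ | $(2,2,L)$ |
| $2L+3+i$, for $0\le i\le L$ | $(1,2,L-i)$ |
| $3L+4\le t\le4L$ | $(1,1,0)$ |

Link 1 has zero flow at the $L-3$ times $L+5,\dots,2L+1$. Cell 2 is restrictive exactly at these times, and no other cell is ever restrictive. Each round therefore adds $L$ to $\Lambda$, adds $L-3$ to $\sum\varepsilon$, and permanently adds $L-3$ to $x_1$. Since $M'$ is bounded, (a) follows by letting first the number of rounds and then $L$ tend to infinity.

*Proof of (b), finite storage.* Choose $J$ uniformly and independently in each round, and consider any non-predictive policy. Let $\ell_i$ be the growth of $x_1$ in phase $i$, and let $S=x_2+x_3+q_2+q_3$. Since $\phi_3\le2$,

$$
S(L)\ge L-\ell_1,\qquad S(2L)\ge S(L)+L-\ell_2 .
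$$

Ramp $K$ receives no cars in the second phase, so

$$
S(2L)\le x_2(2L)+4+L+q_K(L).
$$

The state at time $L$ is independent of $J$. Hence $q_K(L)\le S(L)/2$ with probability at least $1/2$. On this event, the three inequalities give $\ell_1+\ell_2+x_2(2L)\ge L/2-4$.

Link 1 has zero flow while $x_2\ge4$, and $x_2$ falls by at most two per step. So $\ell_3\ge\min\{2L,(x_2(2L)-4)/2\}$, and on the same event $\ell_1+\ell_2+\ell_3\ge L/4-4$.

Thus $\mathbb E[x_1]$ grows by at least $L/8-2>0$ per round. Stop all demands after $N$ rounds. The expected TTS of the policy is $\Omega(N^2)$, while the competitor has cost $O(N)$ for every choice of the $J$'s. Some choice therefore gives a ratio $\Omega(N)$.

**Limited discharge.** Now let $\bar q_2=\bar q_3=\infty$ and $\bar r_2=\bar r_3=2/3$. Both ramps have demand $2/3$ for the first $3L$ steps. Afterwards, only a uniformly chosen ramp $J$ keeps this demand. All demands stop at time $L^2$.

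Here $x_3\le8/3$, so $s_3(x_3)\ge4/3$, and by induction $x_2\le4$. By time $3L$, exactly $7L$ cars have arrived and at most $6L$ have left. Hence $\mathbb E[x_1+q_J]\ge(L-8)/2$ at that time. Neither term can decrease before time $L^2$, because $w_0=F_1$ and $w_J=\bar r_J$. The expected TTS is therefore $\Omega(L^3)$.

A competitor that knows $J$ serves this ramp at rate $2/3$ and the other one at rate $1/3$. The other ramp is empty after $6L$ steps, so the cost is $O(L^2)$. Letting $L\to\infty$ completes the proof of (b). ∎

### 5.2 Ample ramps: proof of (c) and (d)

Let $z=1/\kappa$, and choose the split ratios so that $P_1=p$ and $P_2=P_3=z$, where $z\le p\le1$. Only cell 2 has an onramp, with $\bar r_2=2$ and $\bar q_2=\infty$. For a large integer $X$, let

$$
\begin{aligned}
d_1(x)&=d_2(x)=\min\{x,2\}, & d_3(x)&=\min\{x,1\},\\
s_2(x)&=\min\{2,(4-x)^+\}, & s_3(x)&=\min\{2,(X+3-x)^+\}.
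\end{aligned}
$$

The freeway is a single section with the prescribed $\kappa$. Every policy has $x_3\le X+3$, and

$$
M=(1-p)x_1+p\,(x_1+x_2+q_2+x_3)-(p-z)x_3 .\tag{13}
$$

**The base profile.** There is no mainline demand. The ramp demand is $2$ for $X$ steps, then $1$ until time $X^2$, and then zero.

Without metering, $x_2'\le2$ and $x_3'\le X+1$. Hence $M'\le zX+O(1)$, and $\mathrm{TTS}^*\le(1+o(1))zX^3$. Under any policy, the bracket in (13) is at least $X$ for $X\le t\le X^2$, because $\phi_3\le1$. At these times,

$$
M(t)\ge pX-(p-z)x_3(t).\tag{14}
$$

**The surge profile.** It agrees with the base profile before a time $t_0\in[X,X^2]$. From $t_0$ on, there is no ramp demand. The mainline demand is $2$ for $X$ steps, then $1$ for $X^3$ steps, and then zero.

A competitor meters at rate one before $t_0$. It then holds its $X$ waiting cars until the mainline traffic has passed, and releases them at rate one. The inflow of cell 3 is at most one, except for $X$ steps in which it is two. So $x_3'\le X+1$, no link is blocked, and

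$$
M'\le(p+z)X+O(1),\qquad \mathrm{TTS}^*\le(1+o(1))(p+z)X^4 .
$$

Now consider any policy and a time $t$ with $t_0+X\le t\le t_0+X+X^3$. The bracket in (13) is at least $2X$. We claim that $x_1(t)\ge x_3(t_0)-7$.

Let $\tau\in[t_0,t)$ be the last time with $\phi_1(\tau)>0$. If there is none, then $x_1(t)\ge X$ and the claim holds. Otherwise $x_2(\tau)+\phi_1(\tau)\le4$, and conservation in cells 2 and 3, with $r_2\ge0$, gives

$$
\sum_{s=t_0}^{t-1}\phi_1(s)\le4+(X+3)-x_3(t_0)+(t-t_0).
$$

During the same period, $X+t-t_0$ cars have entered cell 1. This proves the claim. By (13),

$$
M(t)\ge(1-p)\,x_3(t_0)+(p+z)X-O(1).\tag{15}
$$

*Proof of (c).* Take $p=z$ and $t_0=X$. The best-effort controller admits all ramp cars at once, so $x_3(X)=X$. By (15), its ratio is at least

$$
\frac{1+z}{2z}-o(1)=\frac{1+\kappa}{2}-o(1).
$$

It also has $M-M'\ge(1-z)X-O(1)$, while $C=(1-z)(X+7)$.

*Proof of (d).* Let $\lambda=\sqrt\kappa$, $p=1/\lambda$ and $\theta=(\lambda+1)/(2\lambda+1)$. Run a non-predictive policy on the base profile.

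If $\mathbb E[x_3(t)]\le\theta X$ for all $t\in[X,X^2]$, then (14) gives a ratio of at least $1+(1-\theta)(\lambda-1)-o(1)$.

Otherwise, choose $t_0$ with $\mathbb E[x_3(t_0)]>\theta X$ and use the surge profile. The policy cannot distinguish the two profiles before $t_0$. Hence (15) gives a ratio of at least $1+\theta\lambda(\lambda-1)/(\lambda+1)-o(1)$.

Both expressions equal $1+\lambda(\lambda-1)/(2\lambda+1)-o(1)$, with error terms that do not depend on the policy. ∎

The freeway in (d) has one onramp between two offramps. The layout condition in Theorem 3(a) therefore cannot be dropped, even for centralized policies.

## 6 Conclusions

The loss of non-predictive ramp metering in the monotonic CTM can be bounded without assuming that cells are nonrestrictive. With arbitrary ramps, it is controlled by the number of restrictive episodes, whatever their length. With ample ramps, it is controlled by the freeway parameters alone. In the dispersion-free case, the worst-case ratio of best-effort control is the arithmetic mean of $1$ and $\kappa$. A local controller with one extra state per ramp achieves the geometric mean.

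Ample ramps are an idealization, and on freeways whose ramps fill up only Theorem 1 applies. Theorem 4(b) shows that this limitation is inherent: even without a capacity drop, limited ramps can make prediction worth an unbounded factor.

Some questions remain open. The best ratio guaranteed by a non-predictive policy lies between $1+(\sqrt\kappa-1)/3$ and $\sqrt\kappa$, and we have not determined it exactly. We have not shown that the dispersion term in Theorem 2 is sharp, and Theorem 3 is proved only for dispersion-free freeways. None of the results covers a capacity drop.

## Appendix: Proof of Lemma 1

We always have $\phi_k\le\sigma_k\le F_k$ and $\sigma_n=F_n$. A link that is not starved has $\phi_k=\sigma_k$, and a link is blocked exactly if $\phi_k=\sigma_k<F_k$. We prove by induction on $t$ that

$$
\sigma_k<F_k\ \Longrightarrow\ \sigma_{k+1}\le\sigma_k\qquad\text{for all }k<n.\tag{16}
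$$

This holds on the empty freeway, where $\sigma_k=F_k$.

Assume (16) at time $t$. If link $k$ is blocked, then $\phi_{k+1}\le\sigma_{k+1}\le\sigma_k=\phi_k$. Hence $x_{k+1}(t+1)\ge x_{k+1}(t)>x_{k+1}^c$ and $\sigma_k(t+1)\le\sigma_k(t)<F_k$. This proves (b). It also shows that $\sigma_k(t+1)\le\sigma_k(t)$ for every link that is not starved, since this is trivial for a saturated link.

Now let the metering be cautious at time $t$, and suppose that $\sigma_k(t+1)<F_k$. Put $j=k+1$. Then $\sigma_k(t+1)=s_j(x_j(t+1))$ and $x_j(t+1)>x_j^c$, so $r_j(t)=0$. There are three cases.

(i) Link $j$ is starved at time $t$. Then $x_j<x_j^c$, and since $x-d_j(x)$ is nondecreasing, $x_j(t+1)\le x_j^c-d_j(x_j^c)+s_j(x_j^c)$. The Lipschitz property gives $s_j(x_j(t+1))\ge d_j(x_j^c)\ge\sigma_j(t+1)$.

(ii) Link $j$ is not starved and $x_j(t+1)\le x_j(t)$. Then $\sigma_k(t)\le\sigma_k(t+1)<F_k$. By (16) at time $t$,

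$$
\sigma_j(t+1)\le\sigma_j(t)\le\sigma_k(t)\le\sigma_k(t+1).
$$

(iii) Link $j$ is not starved and $x_j(t+1)>x_j(t)$. The Lipschitz property gives

$$
s_j(x_j(t+1))\ge s_j(x_j)-\phi_k+\phi_j\ge\phi_j=\sigma_j(t)\ge\sigma_j(t+1).
$$

This proves (16) at time $t+1$. Backward induction on $k$ in (16) gives $\sigma_k\ge G_k$, which proves (a).

For (c), cautious metering gives $x_k(t+1)\le\max\{x_k^c,\ x_k+s_k(x_k)\}$ for $k\ge2$. The function $x+s_k(x)$ is nondecreasing and equals $\bar x_k$ at $x=\bar x_k$, so the bound $x_k\le\bar x_k$ is preserved. ∎
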